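# Polynomial Bounds on the Minimum/Stopping Distance of Array Low-Density Parity-Check Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The array low-density parity-check (LDPC) code $\mathcal C(q,m)$ has length $q^2$ and column weight $m$, where $q\ge m$ is an odd prime. Rosnes, Ambroze, and Tomlinson proved that its minimum distance satisfies $d(q,6)\le20$ and $d(q,7)\le24$, and left larger $m$ open. We give polynomial bounds for general $m$ on $d(q,m)$ and on the stopping distance $h(q,m)$. For every $q$, we show that $d(q,m)\le m^3/12+O(m\log m)$ and $h(q,m)\le 3m^2/2$. For fixed $\epsilon>0$, large $m$, and $q\ge2^{m^2}$, we show that $d(q,m)\ge m^{14/9-\epsilon}$ and $h(q,m)\ge m^{3/2-\epsilon}$. The exact orders of growth remain open.

## I. Introduction

Array LDPC codes were introduced by Fan [1]. There is one such code $\mathcal C(q,m)$ for each odd prime $q$ and each column weight $m\le q$. We write $d(q,m)$ for its minimum distance and $h(q,m)$ for the stopping distance of its standard parity-check matrix, so that $h(q,m)\le d(q,m)$.

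Starting with Mittelholzer [2], good upper bounds have been found for one value of $m$ at a time. For $q>11$,
$$
d(q,m)\le\begin{cases}6,&m=3\ \ [3]\\10,&m=4\ \ [4]\\12,&m=5\ \ [4]\\20,&m=6\ \ [5]\\24,&m=7\ \ [5].\end{cases}
$$
Rosnes, Ambroze, and Tomlinson [5] derived the last two bounds from codewords found by computer, and asked about larger $m$. That some bound independent of $q$ exists follows from the bound $(m+1)!$ of MacKay and Davey [6]. The general lower bounds known to us are linear in $m$. For example, Klassen and Woelfel [7] obtained $2m$ for the same parity problem over the integers.

The closest superlinear results come from discrete tomography. Alpers and Larman [8] constructed planar lattice sets of size $O(m^{3+\epsilon})$ with equal line counts in $m$ suitable directions. Alpers [9] proved that a nonzero complex-valued function with vanishing line sums in $m$ lattice directions has support $\Omega(m^2)$. His argument uses moments in characteristic zero, and it does not apply to line sums modulo 2 or to stopping sets.

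In this work, we prove that, for large $m$ and $q\ge 2^{m^2}$,
$$
m^{14/9-\epsilon}\le d(q,m)\le \tfrac1{12}m^3+O(m\log m),\qquad m^{3/2-\epsilon}\le h(q,m)\le\tfrac32m^2 .
$$
The upper bounds hold for all $q$. They are elementary, and for $m\le7$ the bounds listed above are better. Most of the paper is devoted to the lower bounds. These use the determinant method of Bombieri and Pila [10] and Heath-Brown [11], and the ideas of Helfgott and Venkatesh [12] and Walsh [13] on sets with many congruences.

Section II fixes notation and states the external results that we need. Section III contains the upper bounds. Section IV shows that a small stopping set contains large pieces with small integer coordinates. Sections V and VI deduce the lower bounds on $h(q,m)$ and $d(q,m)$, and Section VII lists what remains open.

## II. Preliminaries

As in [3], we index the columns of the parity-check matrix by points $p=(x,y)\in\mathbb F_q^2$. For $0\le i<m$, put $\pi_i(p)=x+iy$. A *line of slope $i$* is a level set of $\pi_i$, and it has direction $v_i=(-i,1)$. These lines are the parity checks. A *block* is a level set of $y$.

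A nonempty finite set is a *stopping set* if no line meets it exactly once. It is a *codeword* if every line meets it an even number of times. We use the same definitions in $\mathbb Q^2$. Both properties are preserved by the *homotheties* $p\mapsto\theta p+p_0$, $\theta\ne0$.

**Lemma 1.** (a) If $q>(4m)^{2n}$, then a stopping set or codeword of size $n$ in $\mathbb F_q^2$ yields one of the same size in $\mathbb Z^2$.

(b) Every stopping set in $\mathbb Q^2$ meets more than $m$ blocks.

*Proof.* (a) By Dirichlet's theorem, some nonzero multiple of the set has representatives with all coordinates at most $q/4m$ in absolute value. Two values of $\pi_i$ are then congruent modulo $q$ only if they are equal.

(b) The points minimizing $\pi_i$ lie in at least two blocks. If $p$ minimizes $\pi_i$ and $p'$ minimizes $\pi_{i+1}$, then $y_{p'}\le y_p$. Each slope therefore adds a new block. ∎

A *curve* is the zero set of a polynomial that is irreducible over $\mathbb Q$. We use three published theorems.

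- **(F1)** [14], [15, Thm. 1]. A curve of degree $e$ has $O(e^2H^{2/e}(\log H)^{12})$ rational points of height at most $H>2$, with an absolute constant.
- **(F2)** [16]. Let $G\in\mathbb Z[T,Y]$ be irreducible, of bounded degree, with $\deg_YG\ge2$ and coefficients of size $m^{O(1)}$. Then $G(i,Y)$ is reducible over $\mathbb Q$ for at most $m^{1/2+o(1)}$ integers $0\le i<m$.
- **(F3)** [17, Thm. 1.2]. Consider at most $N$ lines in $\mathbb R^3$, with at most $\sqrt N$ in any plane or regulus (smooth doubly ruled quadric). For $2\le r\le\sqrt N$, there are $O(N^{3/2}/r^2)$ points that lie on at least $r$ of the lines.

## III. Upper Bounds on $d(q,m)$ and $h(q,m)$

Two full blocks form a codeword, so $d(q,m)\le2q$. This covers the case $m=q$.

**Theorem 1.** For $2\le m<q$ and $1\le l\le q$,
$$
h(q,m)\le\frac32m^2,\qquad d(q,m)\le\frac{2^{l-1}}{2^l-1}\left(\binom{m+1}3+l(m+1)\right).
$$
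Taking $l=\lceil2\log_2m\rceil$ gives $d(q,m)\le m^3/12+O(m\log m)$.

*Proof.* Let $Z\subset\mathbb Z^2$ be the set of all subset sums of $v_0,\dots,v_{m-1}$. It consists of the points
$$
\left(-\tbinom k2-a,\ k\right),\qquad 0\le k\le m,\quad 0\le a\le k(m-k).
$$
Adding or removing $v_i$ shows that $Z$ is a stopping set.

Put $a'=k(m-k)-a$, and let $S$ consist of the points of $Z$ with $\min(a,a')<\max(k,m-k)$. A step $\pm v_i$ decreases each of $a,a'$ by at most $\max(k,m-k)$. Hence the first and last points of $Z$ on any line belong to $S$, and $S$ is a stopping set. Moreover,
$$
|S|\le2+2\sum_{k=1}^{m-1}\max(k,m-k)\le\tfrac32m^2 .
$$
The blocks $0,\dots,m$ are distinct modulo $q$, so the reduction of $S$ is still a stopping set.

For codewords, identify $(x,y)$ with $X^xY^y$ in $\mathbb F_2[X,Y]/(X^q-1,Y^q-1)$. Every multiple of $F=\prod_{i<m}(1+X^{-i}Y)$ has even line sums. The multiples $g(X)F$ with $\deg g<l$ form a space of dimension $l$, since their part in block 0 is $g$. Their supports lie in a common set of size at most $\sum_k(k(m-k)+l)=\binom{m+1}3+l(m+1)$. Averaging the weight over the nonzero words gives the bound. ∎

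**Example 1.** For small $m$, particular multiples of $F$ do better. For $m=9$, take
$$
(1+X^2)\prod_{i\text{ even}}(1+X^{-i}Y)\prod_{i\text{ odd}}(1+X^{-2i}Y^2).
$$
The coefficients of $Y^0,\dots,Y^6$ have $2,2,4,4,6,2,8$ terms, as do those of $Y^{13},\dots,Y^7$. Thus $d(q,9)\le56$ for $q>13$.

## IV. Clusters in Small Stopping Sets

In this section, $0<\epsilon<1/20$ is fixed, $m$ is large, and $S\subset\mathbb Q^2$ is a stopping set with
$$
n=|S|\le Km,\qquad 1\le K\le m^{5/9-\epsilon}.
$$
The constant $\delta>0$ is small in terms of $\epsilon$, and $\eta>0$ is small in terms of $\delta$.

A rational number is *small* if its numerator and denominator are $m^{O(1)}$. Such exponents may depend on $\epsilon,\delta,\eta$ and on the exponents in the hypotheses, but never on $m$ or $S$. A nonzero small integer has $m^{o(1)}$ divisors. A subset of $S$ is *tight* if some homothety makes its coordinates small. It is a *cluster* if some homothety makes them small integers.

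Order the points of $S$ cyclically on each line, and draw an *edge* from each point to its successor. Every point is the tail of $m$ edges and the head of $m$ edges, one of each slope.

For $U\subseteq S$, the *closure* $U^+$ consists of the points of $S$ that lie on two lines of different slopes meeting $U$. The closure of a tight set is tight. A point outside $U^+$ has at most one edge from $U$ and at most one edge to $U$. Hence
$$
\text{at most $n$ edges go from $U$ to $S\setminus U^+$, and at most $n$ go back.}\tag{1}
$$

Our goal is Lemma 9, which produces large clusters. We proceed in three steps:

1. We control the points of $S$ on a curve of bounded degree.
2. We bound the number of edges in a tight set.
3. We show that large tight sets exist.

### A. First Step: Points on Curves

**Lemma 2.** For real $\alpha,\beta,\gamma$ with $\gamma\ne0$, the equation $(a+\alpha)(b+\beta)=\gamma$ has $m^{o(1)}$ solutions in small integers.

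*Proof.* Translate so that $(0,0)$ is a solution. Every other solution has $ab\ne0$ and $1+\alpha/a+\beta/b=0$. Two of them determine $\alpha,\beta$ as small rationals. Now clear denominators and count divisors. ∎

**Lemma 3.** Let $p\in S$ lie on a parabola $\Gamma$ of the form $x=\alpha y^2+\beta y+\gamma$, $\alpha\ne0$. Then at most $Km^{o(1)}$ points of $S\cap\Gamma$ share a line with $p$.

*Proof.* After a homothety, $\Gamma=\{(-\tau^2,\tau)\}$. The line of slope $i$ through the point $\tau$ meets $\Gamma$ again at $i-\tau$. Let $p$ have parameter $\tau_0$, and let $V$ be the set of integers $k$ such that $k-\tau_0$ is the parameter of a point of $S$. We bound $\mu=|V\cap[0,m)|$.

Put $t=\lfloor m/2\rfloor$ and $M=\min(\mu,\lfloor t/2\rfloor)$. There is $k^*\in[m,(n+1)m]$ with $V\cap[k^*,k^*+m)=\emptyset$. Let $k$ run over the $M$ largest elements of $V\cap[0,k^*)$. There are at least $Mt^2/2$ triples $(k,j,u)$ with $0\le j<t$, $1\le u\le t$, and $k+u\notin V$.

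For such a triple, put $\tau=k-\tau_0$. If the point $j-\tau$ is not in $S$, then the edge of slope $j$ from $\tau$ leaves $\Gamma$. Otherwise the edge of slope $j+u$ from $j-\tau$ leaves $\Gamma$. Each edge arises from at most $2t$ triples. We thus obtain $Mt/4$ edges leaving $\Gamma$, with tails of the form $\pm\tau_0$ plus a small integer.

An edge of slope $i$ from $\tau$ to $(x,y)\notin\Gamma$ satisfies $(\tau-y)(i-\tau-y)=x+y^2\ne0$. By Lemma 2, each point receives $m^{o(1)}$ of our edges. Hence $M\le Km^{o(1)}$, which forces $M=\mu$. ∎

**Lemma 4.** Let $\Gamma$ be a curve of bounded degree $e$ that is not a block. Let $T\subseteq S\cap\Gamma$ be a set of small integer points. Then:

(a) a small point outside $\Gamma$ shares a line with $m^{o(1)}$ points of $T$;

(b) all but $m^{o(1)}$ points of $T$ have at most $m^{5/9}$ out-neighbors on $\Gamma$;

(c) $|T|\le m^{5/9}$.

*Proof.* We may assume $|T|>e^2$. By Bézout's theorem and Cramer's rule, $\Gamma$ is then defined by a polynomial $g$ with small integer coefficients.

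(a) Let $c=p+\lambda v_i$ with $p\in T$, and let $b$ be the common denominator of $c$. The integer $b\lambda$ divides the nonzero small integer $b^eg(c)$. This leaves $m^{o(1)}$ choices for $y_p$, and each block contains at most $e$ points of $\Gamma$.

(b) Discard the at most $e^2$ points with $\partial g/\partial x=0$, and translate a remaining point $p$ to the origin. Write
$$
g(\lambda v_i)=\lambda G(i,\lambda),\qquad G=g_1(i)+\lambda g_2(i)+\dots+\lambda^{e-1}g_e(i).
$$
Here $\deg g_1=1$. The polynomial $G$ is irreducible, because $\mathbb Q[x,y,1/y]=\mathbb Q[i,\lambda,1/\lambda]$. An out-neighbor on $\Gamma$ gives a rational root of $G(i,\cdot)$. For $e=1$ this happens for at most one slope. For $e\ge3$ it happens for at most $m^{1/2+o(1)}$ slopes, by (F2).

Let $e=2$, and suppose first that $g$ has no $x^2$ term. If it has no $xy$ term either, then Lemma 3 applies. Otherwise $g=0$ says that a product of two integer linear polynomials equals a nonzero small integer, so $|T|\le m^{o(1)}$.

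In the remaining case, $\deg g_2=2$ and $g_1,g_2$ are coprime. Let $p$ have $\mu$ out-neighbors $-(g_1(i)/g_2(i))v_i$ on $\Gamma$, and consider the $\mu m$ edges leaving them. If one of these has slope $j$ and head $c\ne p$, then
$$
j-i=-\frac{(x_c+iy_c)\,g_2(i)}{g_1(i)+y_c\,g_2(i)} .
$$
The denominator is coprime to $g_2$ and has larger degree than $x_c+iy_c$. So the right side is not a polynomial in $i$. If $c$ receives two of the edges, then $c$ is small. The right side is then an integer for only $m^{o(1)}$ values of $i$, since its reduced denominator must divide a nonzero small resultant. Hence $\mu m\le m+nm^{o(1)}$.

(c) By (b), at least $(|T|-m^{o(1)})m/2$ edges from $T$ leave $\Gamma$. A point receiving two of them is small, so by (a) each point receives $m^{o(1)}$. ∎

### B. Second Step: Counting Edges

Say that two integer points have *integer slope* if their $y$-difference is nonzero and divides their $x$-difference.

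**Lemma 5.** There is a constant $e_0$ with the following property. Let $P$ be a set of $N$ small integer points, with at most $\mu$ on any curve of degree at most $e_0$. Then at most $m^\eta N(\sqrt N+\mu)$ pairs in $P$ have integer slope.

*Proof.* Let $H_P(j)$ be the dimension of the space of functions on $P$ given by polynomials of degree at most $j$. Put
$$
\Xi(P)=\sum_{j\ge0}\bigl(N-H_P(j)\bigr).
$$
This is the least possible sum of the degrees of $N$ monomials that are linearly independent on $P$. It is invariant under homotheties and is at least $N-1$. For collinear points it equals $\binom N2$. By Laplace expansion, $\Xi(P)\ge\sum\Xi(P_j)$ for any partition of $P$ into sets $P_j$. Let $\Xi_Q(P)$ be the sum of $\Xi$ over the residue classes of $P$ modulo $Q$, and let $W=m^{O(1)}$ bound the coordinates.

*Congruences.* The evaluation determinant of an optimal set of monomials is nonzero and has absolute value at most $N!\,W^{\Xi(P)}$. For a prime $\ell$, expand it along the classes modulo $\ell$, and expand each monomial about a point of the class. This shows that $\ell^{\Xi_\ell(P)}$ divides the determinant. Hence
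$$
\sum_\ell\Xi_\ell(P)\le L\,\Xi(P),\qquad L=O(\log m).
$$
The same inequality holds for every residue class of $P$. By induction, the sum of $\Xi_Q(P)$ over squarefree $Q$ with $j$ prime factors is at most $(L^j/j!)\,\Xi(P)$.

Only $Q\le2W$ contribute, so $j\le j_0=o(\log m)$. For every fixed $\theta\in(0,1)$, we have $\sum_{j\le j_0}L^j/j!\le\theta^{-j_0}\exp(\theta L)$, so this sum is $m^{o(1)}$. Also $\Xi_Q\le\Xi_{\operatorname{rad}Q}$, and only $m^{o(1)}$ integers up to $2W$ have a given radical. Therefore $\sum_Q\Xi_Q(P)\le m^{o(1)}\Xi(P)$.

A pair with integer slope and $y$-difference $Q$ lies in one class $P'$ modulo $Q$, in consecutive blocks of that class. If $|P'|\ge2$ and its blocks have sizes $w_y$, then the number of such pairs in $P'$ is at most
$$
\sum w_y^2=|P'|+2\sum\tbinom{w_y}2\le4\,\Xi(P').
$$
So the total number of pairs is at most $m^{o(1)}\Xi(P)$.

*Bounding $\Xi(P)$.* Let $f=\prod f_j$ be a nonzero polynomial of least degree $a\le\sqrt{2N}$ vanishing on $P$. Its irreducible factors $f_j$ are distinct. Let $e_j=\deg f_j$. If $e_0$ is large enough, then by (F1) each $f_j$ vanishes on at most $e_j\kappa$ points of $P$, where $\kappa=\mu+m^{\eta/2}\sqrt N$.

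Put $b=\lceil2\kappa\rceil\ge a$. Polynomials of degree at most $b$, taken modulo $f_j$, form a space of dimension greater than $e_jb/2$. So some such polynomial $g_j$, not divisible by $f_j$, vanishes on those points. Then $g=\sum_jg_jf/f_j$ vanishes on $P$, is coprime to $f$, and has degree at most $a+b$.

Homogenize $f$ and $g$, and choose a projective line missing their common zeros. On this line they restrict to coprime binary forms, which generate all forms of degree at least $2a+b$. Thus $H_P(j)$ is constant, and so equals $N$, for $j\ge2a+b$. Hence $\Xi(P)\le N(2a+b)$. ∎

**Lemma 6.** Let $A,B\subseteq S$ consist of small integer points, with $A$ meeting each block at most once. Call a curve of degree at most $e_0$ *rich* if it contains more than $2e_0\sqrt{|A|}$ points of $A$. The number of edges from $A$ to $B$ whose ends do not lie on a common rich curve is at most
$$
m^{2\eta}\bigl(|B|\sqrt{|A|}+|A|\sqrt{|B|}\bigr).
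$$

*Proof.* If $|B|\ge|A|$, split $B$ into $\lceil|B|/|A|\rceil$ groups of size at most $|A|$. Otherwise distribute $A$ at random among $\lceil|A|/|B|\rceil$ groups. Only $m^{O(1)}$ curves of degree at most $e_0$ contain more than $e_0^2$ points of $A$. By Chernoff's bound, we may then assume that each group has $O(|B|+\log m)$ points, with $O(\sqrt{|B|}+\log m)$ on each nonrich curve of such degree.

In both cases it suffices to prove the bound $m^{\eta+o(1)}N^{3/2}$ when both sets have at most $N$ points and each such nonrich curve contains at most $m^{o(1)}\sqrt N$ tails.

Repeatedly remove from $A\cup B$ the points on a curve of degree at most $e_0$ that contains more than $\sqrt N$ remaining points. At most $2\sqrt N$ curves are used. Lemma 5 bounds the edges among the points that are left. Charge every other edge to the first removed curve $\Gamma$ containing one of its ends, and let $w$ be the number of points removed with $\Gamma$.

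Suppose that $\Gamma$ is not a block. By Lemma 4(a), at most $m^{o(1)}N$ of its edges have an end outside $\Gamma$. If $\Gamma$ is not rich, at most $m^{o(1)}w\sqrt N$ have both ends on it.

Suppose that $\Gamma$ is a block. It contains at most one tail, which accounts for at most $N$ edges. Let $D_p$ count the edges from $p$ to the $w$ removed points. If $s,s'$ are two of their heads, then $y_s-y_p$ divides $x_s-x_{s'}$. So $s,s'$ determine $p$ up to $m^{o(1)}$ choices, and $\sum D_p(D_p-1)\le m^{o(1)}w^2$. By Cauchy–Schwarz, $\sum D_p\le N+m^{o(1)}w\sqrt N$.

Summing over the removed curves completes the proof. ∎

The case of a block concerns unions of arithmetic progressions with distinct differences, which were studied by Gilboa and Pinchasi [18].

**Lemma 7.** Let $A\cup B\subseteq S$ be tight, and let $A$ have at most $\omega$ points in each block. Suppose that there are $E>0$ edges from $A$ to $B$, where
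$$
E\ge|A|m/\nu,\qquad E\ge\Delta|B|,\qquad 1\le\nu\le m^{1/3}.
$$
Then $A$ contains a cluster with at least $m^{-\delta}\Delta^2/(\omega\nu^3)$ points.

*Proof.* Make all coordinates small, and let $b(p)$ be the least common denominator of $p$. The denominator of $\pi_i(p)$ is $b(p)/g$ for some divisor $g$ of $b(p)$. For a given $g$, the possible slopes $i$ lie in one class modulo $g$. We may therefore discard all edges whose tail has $g>\nu m^\eta$, losing fewer than $E/2$ edges.

For a remaining edge from $p$ to $s$, the number $b(p)/g$ divides $b(s)$. So the tails joined to a given head have at most $\nu m^{2\eta}$ different denominators.

Partition $A$ by denominator, and put $\Delta'=\Delta/(4\nu m^{2\eta})$. We may assume $\Delta'\ge2$, since otherwise the claim is trivial. By averaging, some part $A'$, of size $a$, has at least $am/(4\nu)+\Delta'b'$ edges, where $b'$ is the number of its heads. Delete the heads with fewer than $\Delta'$ edges from $A'$. There remain $E'$ edges and a set $B'$ of heads with
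$$
E'\ge am/(4\nu),\qquad |B'|\le E'/\Delta' .
$$
Scale so that $A'$ consists of small integer points. A head with denominator $b$ now has all its slopes in one class modulo $b$, so $b\le2m/\Delta'$.

Split $A'$ into $\omega$ sets $A_\tau$, each meeting every block at most once. Apply Lemma 6 to each $A_\tau$ and each denominator class of $B'$, after clearing the denominator. The rich curves depend only on $\tau$.

Two distinct curves of degree at most $e_0$ share at most $e_0^2$ points. By inclusion–exclusion, there are at most $\sqrt{|A_\tau|}$ rich curves, and they have at most $2|A_\tau|$ incidences with $A_\tau$. By Lemma 4(b), they carry at most $2|A_\tau|m^{5/9}+m^{o(1)}\sqrt{|A_\tau|}\,|B'|$ edges. Summing everything and using Cauchy–Schwarz gives
$$
E'\le m^{3\eta}\left(\frac{E'\sqrt{\omega a}}{\Delta'}+\frac{a\sqrt{mE'}}{\Delta'}\right)+2am^{5/9}.
$$
The last term is $o(E')$. If the first term dominates, then $a\ge m^{-7\eta}\Delta'^2/\omega$. If the second dominates, then $a\ge m^{-7\eta}\Delta'^2/\nu$. Either bound suffices. ∎

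### C. Third Step: Finding Tight Sets

**Lemma 8.** The set $S$ is covered by at most $Km^\delta$ tight sets.

*Proof.* We first show that any nonempty $U\subseteq S$ spanning at least $m^{1-\eta}|U|$ edges contains a tight set of size at least $m^{1-3\eta}$.

*Growing from four points.* View the edges in $U$ as a bipartite graph between tails and heads, and pass to a subgraph of minimum degree at least $D=m^{1-\eta}/2$. Let $X$ be a set of vertices on one side.

If half of the edges at $X$ go to vertices with two or more neighbors in $X$, then $X^+$ contains at least $D/2$ vertices of the other side. Otherwise at least $|X|D/2$ vertices have exactly one neighbor in $X$. Some vertex $v\notin X$ is then adjacent to at least $|X|D(D-1)/(2n)\ge m^{0.4}|X|$ of them, and these lie in $(X\cup\{v\})^+$.

Starting from one vertex and repeating three times, we find at most four points whose threefold closure contains at least $D/2$ vertices. Keep taking closures. Within $O(1/\eta)$ steps, the number of vertices grows by a factor of at most $m^\eta$ in some step. By (1), we obtain a set $Z\subseteq U$ of $N$ points spanning at least $Nm^{1-2\eta}/8$ edges.

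*Lifting to lines.* Every coordinate in $Z$ is a linear form, with small coefficients, in the coordinates of the four starting points. Take these forms modulo the span of the relations $\pi_i(p)=\pi_i(p')$ and $y_p=y_{p'}$ that hold in $Z$. We get vectors $\mathbf x_p,\mathbf y_p\in\mathbb Q^R$, $R\le8$, with small entries. They satisfy all these relations, and a fixed linear form maps them to $x_p,y_p$.

For a generic linear map $\psi:\mathbb R^R\to\mathbb R^2$, associate with $p$ the line
$$
\ell_p=\{(T,\psi(\mathbf x_p+T\mathbf y_p)):T\in\mathbb R\}\subset\mathbb R^3 .
$$
These lines are distinct, and an edge of slope $i$ gives an intersection at $T=i$. If a family of them is coplanar, then by genericity all differences $\mathbf x_p-\mathbf x_{p'}$ and $\mathbf y_p-\mathbf y_{p'}$ in the family are proportional. The ratios are small, so the corresponding points form a tight set.

Repeatedly remove the lines in a plane or regulus containing more than $\sqrt N$ remaining lines. At most $\sqrt N$ surfaces are used. A line not contained in one of them meets it at most twice, so such intersections account for $O(N^{3/2})$ edges.

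A point on $r$ lines accounts for at most $r$ edges. By (F3), the lines that are left span $O(N^{3/2})$ edges. (There are $O(\sqrt N)$ points with $r\ge\sqrt N$, each accounting for at most $N$ edges.) Since $\sqrt N\le m^{7/9}$, some removed group spans at least $m^{1-2\eta}/16$ edges per line. If it lies in a plane, we are done.

*Excluding a regulus.* Suppose that the group lies in a regulus. Passing to a subgraph of large minimum degree gives a point $p$ and at least $m^{2-5\eta}$ paths $p\to s\leftarrow p'$ with $p'\ne p$. Each path is determined by its two slopes $i\ne i'$. The lines $\ell_p$ and $\ell_{p'}$ belong to the same ruling, so for fixed $p'$ the slope $i'$ is a Möbius function of $i$.

If none of these functions is affine, Lemma 2 allows only $nm^{o(1)}$ paths. So one is affine, which means that the quadric contains a line at infinity. It is therefore a hyperbolic paraboloid. In terms of the parameters $a,b$ of its two rulings, we have $T=cab+\alpha a+\beta b+\gamma$.

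If $c=0$, then $p'$ and $u=i'-i$ determine each other. Some $p'$ thus ends at least $m^{1-5\eta}/2$ paths. Since $\ell_p$ and $\ell_{p'}$ are skew, $y_p\ne y_{p'}$. With $p$ at the origin, the middle points of these paths lie on the parabola
$$
x=-y\,(uy-x_{p'}-uy_{p'})/y_{p'} .
$$
This contradicts Lemma 3.

If $c\ne0$, shift the parameters so that $T=cab+\gamma'$. Then $(i'-\gamma')/(i-\gamma')$ is nonzero and depends only on $p'$. By Lemma 2, at most $m^{2+o(1)}$ pairs of paths have the same end. Cauchy–Schwarz gives $n\ge m^{2-10\eta-o(1)}$, again a contradiction.

*Covering.* Remove disjoint tight sets $T_1,\dots,T_l$ of size at least $m^{1-3\eta}$ for as long as some remaining subset spans $m^{1-\eta}$ edges per point. Then $l\le Km^{3\eta}$. Let $V_0$ be the remaining set, and let $V_{t+1}$ consist of the points of $V_t$ with more than $m/2$ out-neighbors in $V_t$. We have $|V_{t+1}|\le2m^{-\eta}|V_t|$, so $V_t$ is empty after a bounded number of steps.

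A point of $V_t\setminus V_{t+1}$ has more than $l$ out-neighbors outside $V_t$. By induction, two of them lie in the $t$-fold closure of the same $T_j$, so the point lies in its $(t+1)$-fold closure. These closures are the required tight sets. ∎

**Lemma 9.** Let $A\subseteq S$ have at most $\omega$ points in each block. Suppose that $|A|\ge K^2m^\delta$ or $|A|\ge\omega m^{1-\delta}$. Then $A$ contains a cluster with at least $m^{-\delta}|A|^2/(\omega K^2)$ points.

*Proof.* Put $\Delta=|A|/K$, and consider the bipartite graph of edges leaving $A$. Repeatedly delete tails of degree below $m/4$ and heads of degree below $\Delta/4$. At least half of the edges survive, so the set $A'$ of surviving tails has $|A'|\ge|A|/2$.

We claim that some tight set contains $8K$ points of $A'$. Under the first hypothesis, this follows from Lemma 8 with $\delta/2$ in place of $\delta$.

Under the second hypothesis, choose $A^*\subseteq A'$ consisting of $\lceil m^{1-\delta}/2\rceil$ points in distinct blocks. Partition $S$ into tight sets $T_1,\dots,T_l$ with $l\le Km^\delta$, and put $A_j^*=A^*\cap T_j^+$. We may assume that $|A_j^*|<8K$ for every $j$. For each point of $A^*$, all but at most $l$ of its $m$ edges go from some $A_j^*$ to the corresponding $T_j$. Thus there are at least $m^{2-\delta}/4$ such edges, while
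$$
\sum|A_j^*|\le8K^2m^\delta,\qquad\sum|T_j|\le Km .
$$
By averaging, some pair $A_j^*,T_j$ satisfies the hypotheses of Lemma 7 with parameters $1$, $m^{1/9}$, and $m^{4/9}$ in place of $\omega$, $\nu$, and $\Delta$. It yields a cluster of at least $m^{5/9-\delta}\ge8K$ points, proving the claim.

Let $U_t$ be the $t$-fold closure of this tight set, and let $A_t,B_t$ be the surviving tails and heads in $U_t$. By (1), there are at least $|A_t|m/4-n\ge|A_t|m/8$ edges from $A_t$ to $B_{t+1}$. Also by (1),
$$
|B_{t+1}|\Delta/4\le m|A_{t+2}|+n\le2m|A_{t+2}| .
$$
Choose $t=O(1/\eta)$ with $|A_{t+2}|\le m^\eta|A_t|$. Now apply Lemma 7 to $A_t,B_{t+1}$, with $\nu=8$, with $\Delta m^{-\eta}/64$ in place of $\Delta$, and with $\delta/2$ in place of $\delta$. ∎

## V. Lower Bound on $h(q,m)$

**Theorem 2.** For every $\epsilon>0$, all sufficiently large $m$, and all primes $q\ge2^{m^2}$, we have $h(q,m)\ge m^{3/2-\epsilon}$.

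*Proof.* We may assume $\epsilon<1/20$. By Lemma 1, a smaller stopping set gives one in $\mathbb Z^2$ that contains $m$ points in distinct blocks. Apply Lemma 9 to these points with $K=m^{1/2-\epsilon}$ and $\omega=1$. It gives a subset of size at least $m^{1+2\epsilon-\delta}>m$, which is impossible. ∎

## VI. Lower Bound on $d(q,m)$

We now use parity. From here on, $K=m^{5/9-\epsilon}$ and $\Lambda=m^{1/9}$. We first bound the coordinates of a codeword. The determinant identity in the proof is the one behind Prony's method and Peterson's decoder for BCH codes.

**Lemma 10.** If $\mathbb Z^2$ contains a codeword with at most $Km$ points, then it contains one that is no larger and has all coordinates at most $\exp(\Lambda)-1$ in absolute value.

*Proof.* Let $S$ be a codeword of minimum size $n$.

*Covering most blocks.* We cover $S$ by clusters, one at a time. Say that a block has class $j$ if its number of uncovered points lies in $[2^j,2^{j+1})$. There are $L\le2\log_2m$ classes, which we process from the top down.

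As long as the current class has at least $m/(4L)$ blocks, apply Lemma 9 to their uncovered points with $\omega=2^{j+1}$. The resulting cluster covers a fraction at least $m^{1-2\delta}/K^2$ of these points. When fewer blocks remain, declare them exceptional and go to the next class.

In the end, there are $C\le m/4$ exceptional blocks $y_1<\dots<y_C$. The set $P$ of points in the other blocks is covered by
$$
k\le K^2m^{3\delta-1}\le m^{1/9-\epsilon}
$$
clusters. It is nonempty by Lemma 1(b).

Each cluster is described by the three parameters of a homothety. Let $w\in\mathbb Q^{3k}$ list all these parameters. Call a number *short* if it is a linear combination of the entries of $w$ with small integer coefficients. All coordinates in $P$ are short.

*The exceptional blocks.* In $\mathbb F_2[t,t^{-1}]$, the parity checks give
$$
\sigma_i:=\sum_{p\in P}t^{\pi_i(p)}=\sum_{j=1}^CQ_j(t)\,t^{iy_j}\qquad(0\le i<m),
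$$
where $Q_j=\sum_{(x,y_j)\in S}t^x\ne0$. The $C\times(C+1)$ matrix $(\sigma_{a+b})$, with $0\le a<C$ and $0\le b\le C$, factors as $(t^{ay_j})\operatorname{diag}(Q_j)(t^{by_j})$. Hence its minor $D_j$ omitting column $C-j$ satisfies
$$
D_j=D_0\,E_j(t^{y_1},\dots,t^{y_C}),\qquad D_0\ne0,
$$
where $E_j$ is the $j$th elementary symmetric polynomial.

The lowest exponent in $E_j$ is $y_1+\dots+y_j$. So $y_j$ is the difference of the lowest exponents in $D_j$ and $D_{j-1}$. Each of these is a sum of $C$ numbers $\pi_i(p)$ with $p\in P$. Thus every $y_j$ is short.

By minimality, any point of $S$ can be reached from $P$ in at most $n$ steps along lines. In each step, the change in $x$ is $-i$ times the change in $y$. So all coordinates in $S$ are short.

*Replacing $w$.* Fix such an expression for every coordinate. The equalities $\pi_i(p)=\pi_i(p')$ that hold in $S$ become linear equations in $3k$ unknowns with small integer coefficients. By Cramer's rule, their solution space has an integer basis with entries of size $m^{O(k)}$.

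Each of the at most $mn^2$ equalities that fail in $S$ excludes a proper subspace. Some combination of the basis vectors with coefficients in $\{0,\dots,mn^2\}$ avoids all of these. Substituting it for $w$ gives $n$ integer points with the same line incidences as $S$, and with coordinates of size $m^{O(k)}\le\exp(\Lambda)-1$. ∎

**Theorem 3.** For every $\epsilon>0$, all sufficiently large $m$, and all primes $q\ge2^{m^2}$, we have $d(q,m)\ge m^{14/9-\epsilon}$.

*Proof.* Since $\epsilon$ is arbitrary, it suffices by Lemma 1 to exclude a codeword in $\mathbb Z^2$ with at most $Km/2$ points. Take one as in Lemma 10, and let $S$ be its symmetric difference with its translate by $(1,0)$. Then $S$ is a codeword with at most $Km$ points and coordinates at most $\exp(\Lambda)$. It also meets every block an even number of times.

*Congruent points.* Let $r\le m$ be an odd prime, and let $p\in S$. Consider the $r+1$ conditions
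$$
y_s\equiv y_p,\qquad \pi_i(s)\equiv\pi_i(p)\quad(0\le i<r)\pmod r .
$$
Each holds for an even number of points $s\in S$. A point $s\equiv p\pmod r$ satisfies all of them, and any other point satisfies exactly one. Since $|S|$ is even, the class of $p$ modulo $r$ has even size. In particular, it contains a point other than $p$.

Let $A$ consist of the points in blocks containing at most $m^{3/4}$ points of $S$. At most $m^{29/36}$ blocks are omitted, so $|A|\ge m/2$. A nonzero coordinate difference has at most $\Lambda$ prime factors in $(m/2,m]$. Hence, for $p\in A$, at most $m^{29/36}\Lambda=m^{11/12}$ of these primes make $y_p$ congruent to an omitted block.

For each of the remaining $\Omega(m/\log m)$ primes in this range, choose a point of $A\setminus\{p\}$ congruent to $p$. No point is chosen more than $\Lambda$ times.

*An auxiliary polynomial.* We follow the sampling argument of Walsh [13]. Keep each point of $A$ independently with probability
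$$
\rho=|A|\Lambda^2(\log m)^4/m^2<1 .
$$
For each $p$, the number of primes whose chosen point is kept is a sum of independent variables bounded by $\Lambda$. Its mean is $\Omega(\rho m/\log m)$, which exceeds $\Lambda(\log m)^2$. By Chernoff's bound, there is a sample $A_0$ of size at most $2\rho|A|$ for which this number is $\Omega(\rho m/\log m)$ for every $p\in A$.

Put
$$
e=\bigl\lceil3\sqrt{\rho|A|}\,\bigr\rceil=|A|\,m^{-8/9+o(1)}\le m^{2/3-\epsilon+o(1)}.\tag{2}
$$
Siegel's lemma gives a nonzero $g\in\mathbb Z[x,y]$ of degree at most $e$ that vanishes on $A_0$ and satisfies $|g(p)|\le\exp(O(e\Lambda))$ on $A$. For $p\in A$, the integer $g(p)$ is divisible by a product of primes of size $\exp(\Omega(\rho m))$. Since $e\Lambda=o(\rho m)$, the polynomial $g$ vanishes on all of $A$.

Remove from $A$ the points in those blocks that are components of $g=0$. This removes at most $e$ blocks and at most $em^{3/4}=o(|A|)$ points. The remaining set $A'$ has $|A'|\ge|A|/2$, meets at least $m/2$ blocks, and has at most $e$ points in each block.

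Apply Lemma 4(c) to the components of bounded degree and (F1) to the others. It follows that every cluster in $A'$ has size at most
$$
m^\delta e^2+em^{5/9}.\tag{3}
$$

*The contradiction.* Suppose that $|A'|\ge K^2m^\delta$. By Lemma 9 with $\omega=e$ and by (2), the set $A'$ contains a cluster of size at least
$$
\frac{m^{-\delta}|A'|^2}{eK^2}\ge e\,m^{2/3+2\epsilon-\delta-o(1)} .
$$
This exceeds (3).

Suppose instead that $|A'|<K^2m^\delta\le m^{10/9}$. Then $e\le m^{2/9+o(1)}$, so (3) is at most $m^{7/9+o(1)}$. Apply Lemma 9 to $\lceil m/2\rceil$ points of $A'$ in distinct blocks. It gives a cluster of size at least $m^{2-\delta}/(4K^2)\ge m^{8/9}$, which again exceeds (3). ∎

## VII. Conclusion and Future Work

We have extended the bounds of [5], which are independent of $q$, to polynomial bounds for every column weight. We have also shown that both distances grow superlinearly in $m$ when $q$ is large.

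The bounds do not match. The exponent for $h(q,m)$ lies between $3/2$ and $2$, and the exponent for $d(q,m)$ lies between $14/9$ and $3$. We expect that $h(q,m)=m^{2-o(1)}$ for large $q$, but we have not proved this. The main obstacle in our method is the count of edges into a single block in Lemma 6. Our lower bounds are asymptotic, and they do not decide whether $d(q,6)=20$ and $d(q,7)=24$ for large $q$, as the computations in [5] suggest.
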